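\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\title[Horospheres and Krull dimension]
{Horospheres and the Krull dimension\\ of rings of differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\CC}{\mathbb C}
\newcommand{\ab}{\mathfrak a}
\newcommand{\bo}{\mathfrak b}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\s}{\mathfrak s}
\newcommand{\ta}{\mathfrak t}
\newcommand{\un}{\mathfrak u}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\N}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\Z}{\mathcal Z}
\newcommand{\Env}{\mathbf U}
\newcommand{\Sym}{\mathbf S}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Kdim}{Kdim}
\DeclareMathOperator{\gr}{gr}
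\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\modal}{mod}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\begin{abstract}
We compute the Krull dimension for two classes of rings of
differential operators. If a connected reductive group acts on a
smooth affine variety, then the Krull dimension of the ring of
invariant differential operators is the sum of the complexity and
the rank of the action. Modulo any maximal ideal of the centre it
equals the complexity. For the enveloping algebra of a Lie algebroid
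on an affine scheme of finite type, the Krull dimension is the
maximum, over all closed points, of the local dimension plus the
dimension of a Borel subalgebra of the isotropy algebra. Both proofs
embed left ideals of invariant operators into a $\D$-module whose
characteristic variety lies in the union of the conormal bundles of
horospheres.
\end{abstract}

\maketitle

\section*{Introduction}

The Krull dimension of Rentschler and Gabriel \cite{RG} measures how
far a Noetherian ring is from being Artinian. It is one of the basic
invariants of a noncommutative ring, and one of the hardest to
compute, since it depends on all one-sided ideals. For the ring
$\D(X)$ of differential operators on a smooth affine complex variety
it equals $\dim X$, thanks to Bernstein's inequality. Many natural
relatives of $\D(X)$ have finite-dimensional modules, so that no such
inequality holds for them.

This paper deals with two families of such rings. The first one
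consists of the rings $\D(X)^G$ of differential operators invariant
under a connected reductive group~$G$. The second one consists of the
enveloping algebras of Lie algebroids. It includes the differential
operator rings $R\#\Env(\g)$, where a finite-dimensional Lie algebra
$\g$ acts by derivations on a finitely generated commutative
algebra~$R$.

The enveloping algebra of a semisimple Lie algebra belongs to both
families. It was a long-standing conjecture that its Krull dimension
is the dimension of a Borel subalgebra. S.~P.~Smith \cite{Sm} proved
this for $\mathfrak{sl}_2$, and T.~Levasseur \cite{Le} in general.
K.~Ardakov and I.~Grojnowski \cite{AG} gave another proof, based on
Beilinson--Bernstein localization. In the first family, invariants of
tori were studied by I.~M.~Musson and M.~Van den Bergh \cite{MV}.
F.~Knop \cite{Kn2} determined the centre of $\D(X)^G$ in general, which
gives the answer for spherical~$X$, where the ring is commutative. In
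the second family, K.~R.~Goodearl and T.~H.~Lenagan \cite{GL} found the
Krull dimension of $R\#\Env(\g)$ for commuting derivations. We have
found no general formula for either family in the literature.

Our aim is to compute the Krull dimension for both families. We prove
that
\begin{equation*}
\Kdim\D(X)^G=c(X)+r(X),\qquad
\Kdim\D(X)^G/\m\D(X)^G=c(X),
\end{equation*}
where $c(X)$ and $r(X)$ are the complexity and the rank of the action,
and $\m$ is any maximal ideal of the centre (Theorem~\ref{inv}). For a
Lie algebroid $\LL$ on $X=\Spec R$ we prove that
\begin{equation*}
\Kdim\Env(R,\LL)=\max_{x\in X}\bigl(\dim_xX+b(\g_x)\bigr),
\end{equation*}
where $b(\g_x)$ is the dimension of a Borel subalgebra of the isotropy
algebra at a closed point~$x$ (Theorem~\ref{alg}). Here $X$ may be
singular or non-reduced, and the derivations need not come from an
algebraic group action. Each of the two theorems contains Levasseur's
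theorem, which is not used in the proofs.

The geometry behind these formul{\ae} is that of horospheres, i.e.,
orbits of maximal unipotent subgroups of~$G$. The upper bound for
$\Kdim\D(X)^G$ comes from Vinberg's estimate for the number of
parameters of such orbits \cite{Vi1}. The lower bound comes from the
covering of $T^{*}X$ by conormal bundles of horospheres, due to Knop
\cite{Kn1} and Vinberg \cite{Vi2} and extended to arbitrary varieties
by Timashev \cite{Ti1}.

The paper is organized as follows. Section~\ref{krull} collects
general estimates for Krull dimension and shows why the usual one is
insufficient. In Section~\ref{horo} we embed the left ideals of a ring
of invariants into the ``horospherical module''. Invariant
differential operators are treated in Section~\ref{invariant}, and Lie
algebroids in Section~\ref{algebroids}.

\section*{Notation and conventions}

The base field is~$\CC$, and unadorned tensor products are taken
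over~$\CC$. Modules are left modules unless otherwise stated.

The \emph{Krull dimension} of a Noetherian module is defined
inductively: $\Kdim0=-1$, and $\Kdim M\le d$ if in every descending
chain of submodules of $M$ all but finitely many factors have Krull
dimension~$<d$. The Krull dimension of a ring is that of its left
regular module. The height of an ideal $I$ in a commutative ring is
denoted by $\hgt I$.

We write $\Sym(E)$ for a symmetric algebra, $\Env(\g)$ for an
enveloping algebra, and $\Z(\g)$ for the centre of $\Env(\g)$. If $\g$
acts on $R$ by derivations, then $R\#\Env(\g)$ is the smash product.
By $b(\g)$ we denote the dimension of a Borel (i.e., maximal solvable)
subalgebra of~$\g$. Thus $b(\g)=b(\s)+\dim\g/\s$ for a Levi
subalgebra~$\s$.

The Lie algebra of an algebraic group is denoted by the corresponding
Gothic letter. Throughout, $G$ is a connected reductive group and
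$B=TU$ is a Borel subgroup with maximal torus $T$ and unipotent
radical~$U$. We write $G*_HY$ for a homogeneous bundle and $X\git G$
for a categorical quotient.

\section{Krull dimension and characteristic varieties}\label{krull}

\subsection{}\label{general}

We use the following standard facts, see \cite[Ch.~6]{MR}. If the
lattice of submodules of $M$ has a strictly increasing map to the
product of the lattices of submodules of $M_1,\dots,M_k$, then
$\Kdim M\le\max\Kdim M_i$. This applies to the passage to the
associated graded module for an increasing filtration indexed
by~$\mathbb N$, and to faithfully flat extension of scalars. Adjoining
a central variable raises the Krull dimension of a Noetherian ring
by~$1$. Factoring out a nilpotent ideal does not change it.

\begin{lemma}\label{flat}
Let $\A$ be a Noetherian ring, $O$ a commutative Noetherian ring, and
$M$ an $(\A,O)$-bimodule which is finitely generated over $\A$ and
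flat over~$O$. If $\p\subset O$ is a prime ideal and $M\ne M\p$, then
\begin{equation*}
\Kdim M\ge\hgt\p+\Kdim M/M\p.
\end{equation*}
\end{lemma}

\begin{proof}
Let $\q\subsetneq\p$ be a prime ideal. Any $f\in\p\setminus\q$ acts on
$M/M\q$ injectively. The images of its powers form a descending chain
in which every factor maps onto $M/M\p$. Hence
$\Kdim M/M\q>\Kdim M/M\p$. Apply this along a chain of prime ideals.
\end{proof}

\begin{lemma}\label{central}
Let $\A$ be a finitely generated Noetherian algebra of finite Krull
dimension~$d$. Let $\Z$ be a finitely generated central subalgebra and
$\m\subset\Z$ a maximal ideal of height~$r$. If the localization
$\A_{\m}$ also has Krull dimension~$d$, then $\Kdim\A/\m\A\ge d-r$.
\end{lemma}

\begin{proof}
Choose $z_1,\dots,z_r\in\m$ forming a system of parameters
in~$\Z_{\m}$, and let $J$ be the ideal they generate in~$\A_{\m}$. For
left ideals $I\subseteq\A_{\m}$, the map
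\begin{equation*}
I\mapsto\bigl(\gr_JI,\ I[z_1^{-1}],\dots,I[z_r^{-1}]\bigr)
\end{equation*}
is strictly increasing, where $\gr_J$ refers to the filtration
$I\cap J^k$. Indeed, let $I\subseteq I'$ have the same image. Then
$I'=I+(I'\cap J^k)$ for all~$k$, whence $J(I'/I)=I'/I$ by the
Artin--Rees lemma for centrally generated ideals. On the other hand, a
power of $J$ kills $I'/I$. Thus $I=I'$.

The algebra $\Z$ acts on every simple $\A$-module by scalars. Hence
the localization from $\A$ to $\A_{\m}[z_i^{-1}]$ kills all modules of
finite length. By induction on Krull dimension, it lowers the Krull
dimension of every nonzero finitely generated module. Therefore
$\Kdim\A_{\m}[z_i^{-1}]<d$, and so $\Kdim\gr_J\A_{\m}\ge d$. But
$\gr_J\A_{\m}$ is a quotient of a polynomial ring in $r$ variables
over $\A_{\m}/J$, and $\m$ generates a nilpotent ideal in $\A_{\m}/J$.
\end{proof}

\subsection{}

The next estimate is well known for smooth varieties. We need it for
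rings involving formal variables as well.

\begin{definition}\label{basic}
A \emph{basic ring} is a ring of the form
\begin{equation*}
\OO=\Lambda[[w_1,\dots,w_p]]\otimes\CC[Y],
\end{equation*}
where $Y$ and $\Spec\Lambda$ are smooth irreducible affine varieties
and $\Spec\Lambda$ is {\'e}tale over an affine space. Put
$n(\OO)=\dim\Lambda+p+\dim Y$.
\end{definition}

The derivations of $\Lambda$ and of $\CC[Y]$, together with the
$\partial/\partial w_i$, span a projective $\OO$-module $\Theta$ of
rank~$n(\OO)$. Let $\D(\OO)$ be the ring of operators generated by
$\OO$ and~$\Theta$, filtered by order. Then
$\gr\D(\OO)=\Sym_{\OO}(\Theta)$ is again a basic ring, with $n$
doubled, and its Poisson bracket is given by a non-degenerate
bivector.

Basic rings satisfy the Jacobian criterion: if $\q\subset\OO$ is a
prime ideal with residue field~$\kappa(\q)$, then the differentials of
the elements of $\q$ span a subspace of dimension $\hgt\q$ in
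$\Theta^{*}\otimes_{\OO}\kappa(\q)$. For $\Lambda[[w]]$ see
\cite[\S30]{Ma}: this ring is regular, its maximal ideals have residue
field~$\CC$, and at each of them the partial derivatives are dual to a
regular system of parameters. In general, let
$\p=\q\cap\Lambda[[w]]$. Then $\hgt\q$ is the sum of $\hgt\p$ and the
height of the ideal generated by $\q$ in $\kappa(\p)\otimes\CC[Y]$.
Combining the criterion for $\p$ with the usual one over the field
$\kappa(\p)$ gives a block triangular Jacobian matrix of the required
rank.

\begin{proposition}\label{bernstein}
If $I$ is a proper left ideal of $\D(\OO)$, then
\begin{equation*}
\Kdim\D(\OO)/I\le n(\OO)-\hgt\gr I.
\end{equation*}
\end{proposition}

\begin{proof}
Put $n=n(\OO)$. For left ideals $I\subsetneq I'$ let $j(I'/I)$ be the
least height of a prime ideal in the support of $\gr I'/\gr I$. By
Gabber's theorem \cite{Ga}, every minimal prime $\q$ of this support is
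closed under the Poisson bracket. So the differentials of its elements
span an isotropic subspace in a symplectic space of dimension $2n$
over~$\kappa(\q)$. The Jacobian criterion gives $j(I'/I)\le n$.

Let $j=j(I'/I)$. The support contains finitely many primes of
height~$j$, and $\gr I'/\gr I$ has finite length at each of them.
Lengths are additive. Hence in a descending chain between $I'$ and
$I$ almost all factors either vanish or have a larger value of~$j$.
By descending induction on~$j$ we get $\Kdim I'/I\le n-j$.
\end{proof}

\begin{example}
The same argument can be applied to
$\Env(\mathfrak{sl}_2)=\D(SL_2)^{SL_2}$. Here the support may be the
origin of~$\mathfrak{sl}_2^{*}$, so one only gets the upper bound~$3$,
whereas the Krull dimension is~$2$ \cite{Sm}. However,
Proposition~\ref{bernstein} gives the bound $2$ for the module
$\D(SL_2)/\D(SL_2)\un$. The next section explains why this module
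controls the left ideals of $\Env(\mathfrak{sl}_2)$.
\end{example}

\section{The horospherical module}\label{horo}

\subsection{}

Let $\chi:\Z(\g)\to\Sym(\ta)$ be the Harish-Chandra homomorphism,
defined by $z\equiv\chi(z)$ modulo $\Env(\g)\un$. It makes $\Sym(\ta)$
a free $\Z(\g)$-module of finite rank. Call $\lambda\in\ta^{*}$
\emph{dominant} if no weight with the same central character is
obtained from $\lambda$ by adding a nonempty sum of positive roots.
Every central character comes from a dominant weight.

We need a classical fact on the Verma module $\Delta(\lambda)$ with
dominant highest weight, see \cite{BG}, \cite[Kap.~6--7]{Ja}. If
$\m_{\lambda}\subset\Z(\g)$ is the kernel of its central character,
then $\Env(\g)/\m_{\lambda}\Env(\g)$ maps isomorphically onto the
algebra of $\ad\g$-finite endomorphisms of~$\Delta(\lambda)$. In
particular, for every finite-dimensional $G$-module $E$ we have
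\begin{equation}\label{verma}
\bigl(E\otimes\Env(\g)/\m_{\lambda}\Env(\g)\bigr)^G\simeq
\Hom_{\g}\bigl(\Delta(\lambda),E\otimes\Delta(\lambda)\bigr).
\end{equation}
The proof of the next lemma follows the method of Bernstein and
Gelfand \cite{BG}, with thickened Verma modules as in \cite{So}.

\begin{lemma}\label{bimod}
Let $M$ be a $\Env(\g)$-bimodule on which the adjoint action of $\g$
integrates to a rational action of~$G$. Then $M^G\cap M\un=0$.
\end{lemma}

\begin{proof}
We may assume that $M$ is finitely generated. Then $M$ is the cokernel
of a map between bimodules of the form $E\otimes\Env(\g)$, where $E$
is a finite-dimensional $G$-module, and $\g$ acts diagonally on the
left and through the second factor on the right. In particular, $M^G$
is a finitely generated $\Z(\g)$-module.

Take a nonzero $m\in M^G$. Choose a dominant $\lambda$ such that
$\m_{\lambda}$ contains the annihilator of $m$ in~$\Z(\g)$. Let
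$\n\subset\Sym(\ta)$ be the maximal ideal of~$\lambda$, and put
$O=\Sym(\ta)/\n^k$. By flatness, $m\otimes1$ is nonzero in the
localization of $M^G\otimes_{\Z(\g)}\Sym(\ta)$ at~$\n$. By Krull's
intersection theorem we can choose $k$ so that $m\otimes1\ne0$ in
$M^G\otimes_{\Z(\g)}O$.

Consider the $(\Env(\g),O)$-bimodule
\begin{equation*}
\Delta=\bigl(\Env(\g)/\Env(\g)\un\bigr)\otimes_{\Sym(\ta)}O
\end{equation*}
with its generator~$v$. The $\g$-module $M\otimes_{\Env(\g)}\Delta$
has finite length, and its composition factors are highest weight
modules. So it is the direct sum of generalized eigenspaces for the
left action of~$\Z(\g)$. The difference of the left and the right
action of $\ta$ on it is diagonalizable. Let $\Psi(M)$ be the zero
weight space of this difference in the generalized eigenspace
of~$\m_{\lambda}$. Since $\lambda$ is dominant, $\Psi(M)$ consists
exactly of the zero weight vectors killed by~$\un$. Thus there is a
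natural $O$-linear map
\begin{equation*}
\theta_M:M^G\otimes_{\Z(\g)}O\longrightarrow\Psi(M),\qquad
m'\otimes a\mapsto m'\otimes va.
\end{equation*}

We claim that $\theta_M$ is bijective. Both sides are right exact
in~$M$, so it suffices to consider $M=E\otimes\Env(\g)$. In this case
$\Psi(M)$ is a direct summand of the zero weight space of
$E\otimes\Delta$. Hence it is a free $O$-module of finite rank, and
its reduction modulo $\n$ is the right-hand side of~\eqref{verma}. The
reduction of $\theta_M$ is the isomorphism~\eqref{verma}. By
Nakayama's lemma $\theta_M$ is surjective. Then it splits, and its
kernel vanishes, again by Nakayama's lemma.

It follows that $m\otimes v\ne0$. As $\un v=0$, we conclude that
$m\notin M\un$.
\end{proof}

\subsection{}

Let $\A$ be an algebra with a rational $G$-action. Assume that a
homomorphism $\Env(\g)\to\A$ is given such that $\g$ acts on $\A$ by
commutators with its image. The main example is $\A=\D(X)$ for a
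smooth affine $G$-variety~$X$. We call $\A/\A\un$ the
\emph{horospherical module}.

\begin{proposition}\label{embed}
For every left ideal $I\subseteq\A^G$ one has
\begin{equation*}
(\A I+\A\un)\cap\A^G=I.
\end{equation*}
Consequently, if $\A$ is Noetherian, then
\begin{equation*}
\Kdim\A^G/I\le\Kdim\A/(\A I+\A\un).
\end{equation*}
\end{proposition}

\begin{proof}
The image of $\g$ commutes with~$I$. Hence $M=\A/\A I$ is a bimodule
as in Lemma~\ref{bimod}. The Reynolds operator shows that
$M^G=\A^G/I$, and the lemma gives the first assertion. Thus
$I'\mapsto\A I'+\A\un$ is a strictly increasing map on left ideals
$I'\supseteq I$, which gives the second one.
\end{proof}

\begin{remark}
For $\A=\D(G)$ this compares $\Env(\g)$ with differential operators
on~$G/U$. That comparison goes back to Levasseur and underlies both
\cite{Le} and \cite{AG}.
\end{remark}

\section{Invariant differential operators}\label{invariant}

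\subsection{}\label{geometry}

In this section $X$ is a smooth irreducible affine $G$-variety. Its
\emph{complexity} $c=c(X)$ and \emph{rank} $r=r(X)$ are defined by
saying that generic orbits of $B$ and of $U$ have codimension $c$ and
$c+r$, respectively. We recall three facts about horospheres.

For a subgroup $H\subseteq G$ let $X_k$ be the union of all
$k$-dimensional $H$-orbits, and put $\modal_HX=\max_k(\dim X_k-k)$.
The first fact is Vinberg's theorem \cite{Vi1}, in the form given in
\cite[\S5]{Ti2}:
\begin{equation*}
\modal_BX=c,\qquad\modal_UX=c+r.
\end{equation*}
Let $\Phi:T^{*}X\to\g^{*}$ be the moment map. Since
$\Phi^{-1}(\h^{\perp})$ is the union of the conormal bundles of all
$H$-orbits, we obtain
\begin{equation}\label{vinberg}
\begin{aligned}
\dim\Phi^{-1}(\bo^{\perp})&=\dim X+c,\\
\dim\Phi^{-1}(\un^{\perp})&=\dim X+c+r.
\end{aligned}
\end{equation}

The second fact is the local structure theorem \cite{BLV},
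\cite[\S2]{Kn1}. There are a parabolic subgroup $P\supseteq B$, with
unipotent radical~$P_{\mathrm u}$, and an open $P$-stable subset
\begin{equation*}
X^{\circ}\simeq P_{\mathrm u}\times A\times C.
\end{equation*}
Here $A$ is a quotient torus of $P$ of dimension~$r$, and $\dim C=c$.
The fibres of the projection $\pi:X^{\circ}\to A\times C$ are the
$U$-orbits, and $P$ acts on $A\times C$ by translations of the first
factor. We may shrink $C$ and assume it affine.

The third fact concerns the conormal bundle
$\N=\pi^{*}T^{*}(A\times C)\subseteq T^{*}X$ of this family of
horospheres. Since $X$ is affine, the map
\begin{equation}\label{cover}
G*_P\N\longrightarrow T^{*}X
\end{equation}
is dominant and generically finite; see \cite[\S3]{Kn1}, \cite{Vi2},
or \cite[Cor.~1 and Thm.~4]{Ti1}.

The $P$-orbits in $\N$ are the fibres of the projection to
$\ab^{*}\times T^{*}C$. So restriction of invariants to $\N$ defines a
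morphism
\begin{equation*}
\psi:\ab^{*}\times T^{*}C\longrightarrow T^{*}X\git G.
\end{equation*}

\begin{lemma}\label{finite}
The morphism $\psi$ is dominant and generically finite.
\end{lemma}

\begin{proof}
By \eqref{cover}, $\psi$ is dominant and generic $G$-orbits in
$T^{*}X$ have codimension $2c+r$. It remains to see that this
codimension equals $\dim T^{*}X\git G$. By Luna's slice theorem
\cite{Lu2}, neither number changes if we replace $X$ by $G*_HV$, where
$H$ is the stabilizer of a point in a closed orbit and $V$ is the
slice module. Then
$T^{*}X\simeq G*_H(\h^{\perp}\oplus V\oplus V^{*})$. The fibre is an
orthogonal module over the reductive group~$H$, so that generic orbits
are closed \cite{Lu1}. Hence the two numbers agree.
\end{proof}

\subsection{}

Write $\D=\D(X)$. The algebra $\D^G$ is finitely generated and
Noetherian, because $\gr\D^G=\CC[T^{*}X]^G$. It acts on
$\CC[X^{\circ}]^U=\CC[A\times C]$ by $A$-invariant differential
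operators. This gives a filtered homomorphism
\begin{equation*}
\D^G\longrightarrow\E:=\Sym(\ab)\otimes\D(C).
\end{equation*}
On principal symbols it is the restriction to~$\N$, i.e., it
is~$\psi^{*}$. By Lemma~\ref{finite} it is injective and preserves
orders. We regard $\D^G$ as a subalgebra of~$\E$.

Let $\Z$ be the centre of~$\D^G$. We need only the following small
part of Knop's description of $\Z$ in \cite{Kn2}.

\begin{lemma}\label{centre}
One has $\Z\subseteq\Sym(\ab)$, and $\Sym(\ab)$ is a finite
$\Z$-module. In particular, $\Z$ is a finitely generated domain of
dimension~$r$.
\end{lemma}

\begin{proof}
Let $z\in\E$ commute with~$\D^G$. By Lemma~\ref{finite}, its symbol
Poisson commutes with a subalgebra of $\gr\E$ of full transcendence
degree, hence with all of $\gr\E$. So the symbol lies in~$\Sym(\ab)$.
Subtracting it from $z$ and using induction on the order, we get
$z\in\Sym(\ab)$. Finally, $\Z$ contains the image of~$\Z(\g)$, which
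acts on $U$-invariant functions through the finite homomorphism
$\Z(\g)\to\Sym(\ta)\to\Sym(\ab)$.
\end{proof}

Here is our first main result.

\begin{theorem}\label{inv}
Let a connected reductive group $G$ act on a smooth irreducible affine
variety~$X$. Then
\begin{equation*}
\Kdim\D(X)^G=c(X)+r(X).
\end{equation*}
For every maximal ideal $\m$ of the centre of $\D(X)^G$ one has
\begin{equation*}
\Kdim\D(X)^G/\m\D(X)^G=c(X).
\end{equation*}
\end{theorem}

\begin{proof}
We begin with the upper bounds. The zero set of $\gr(\D\un)$ lies in
$\Phi^{-1}(\un^{\perp})$. Hence $\Kdim\D^G\le c+r$ by
Propositions \ref{embed}, \ref{bernstein} and~\eqref{vinberg}. The
ideal $\m$ contains the image of a maximal ideal of~$\Z(\g)$. So
$\gr(\D\m+\D\un)$ also contains the pullbacks of all homogeneous
invariants on $\g^{*}$ of positive degree. These invariants cut out
$\bo^{\perp}$ in~$\un^{\perp}$, and in the same way we get
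$\Kdim\D^G/\m\D^G\le c$.

By Lemma~\ref{central}, both lower bounds will follow once we prove
\begin{equation}\label{lower}
\Kdim(\D^G)_{\m}\ge c+r.
\end{equation}

Choose a point of $\ab^{*}\times T^{*}C$ at which $d\psi$ is
injective. Let $x\in C$ be its projection, and let $f_1,\dots,f_c$ be
local coordinates at~$x$. Shrinking~$C$, we may assume that they are
{\'e}tale coordinates on all of $C$ and that the smooth subvarieties
$C_j=\{f_1=\dots=f_j=0\}$ are irreducible. By the choice of~$x$, the
restriction of $\psi$ to each
\begin{equation*}
V_j=\ab^{*}\times T^{*}C|_{C_j},\qquad 0\le j\le c,
\end{equation*}
is generically finite. By Lemma~\ref{centre}, some maximal ideal of
$\Sym(\ab)$ lies over~$\m$. Let $f_{c+1},\dots,f_{c+r}$ be its
generators of degree~$1$. Put
\begin{equation*}
N_j=\E/(\E f_1+\dots+\E f_j),\qquad 0\le j\le c+r.
\end{equation*}

The algebra $\E$ is a free right module over
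$O=\Sym(\ab)\otimes\CC[C]$. Hence $N_j$ is free over the domain
$O/(f_1,\dots,f_j)$. For $j<c+r$ it follows that the submodules
$N_jf_{j+1}^k$, $k\ge0$, form a descending chain with zero
intersection, all of whose factors are isomorphic to~$N_{j+1}$.

\begin{claim}\label{meets}
If $j<c+r$ and $N\subseteq N_j$ is a nonzero $\D^G$-submodule, then
$N\cap N_jf_{j+1}^k\ne0$ for all~$k$.
\end{claim}

First let $j<c$, and put $d=\dim V_j$. The associated graded module of
$N_j$ is the domain~$\CC[V_j]$. There are $D_1,\dots,D_d\in\D^G$ whose
symbols are algebraically independent on~$V_j$. For a nonzero $v\in N$
the elements $D_1^{a_1}\cdots D_d^{a_d}v$ are linearly independent,
because their symbols are. If the intersection were zero, they would
remain independent in $N_j/N_jf_{j+1}^k$. This $\E$-module would then
have Gelfand--Kirillov dimension at least~$d$. But its
Gelfand--Kirillov dimension equals the dimension of its associated
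graded module $\CC[V_j]/(f_{j+1}^k)$ \cite{MS}, which is $d-1$.

Now let $j\ge c$. Since $\Sym(\ab)$ is integral over~$\Z$, there is an
element $z\in\Z$ which lies in the prime ideal
$(f_{c+1},\dots,f_{j+1})$ but not in $(f_{c+1},\dots,f_j)$. Then
$z^kN$ is nonzero and is contained in $N\cap N_jf_{j+1}^k$. This
proves the claim.

\begin{claim}\label{chain}
If $N\subseteq N_j$ is a nonzero finitely generated $\D^G$-submodule,
then $\Kdim N_{\m}\ge c+r-j$.
\end{claim}

For $j=c+r$ the ideal $\m$ kills~$N$, so that $N_{\m}=N\ne0$. For
smaller~$j$, Claim~\ref{meets} shows that the chain
$N\cap N_jf_{j+1}^k$ has infinitely many nonzero factors. They are
finitely generated submodules of~$N_{j+1}$. Localize the chain at $\m$
and use descending induction on~$j$.

Claim~\ref{chain} for $N=\D^G\subseteq N_0$ is~\eqref{lower}.
\end{proof}

\begin{corollary}
If $H\subseteq G$ is a connected reductive subgroup, then
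\begin{equation*}
\Kdim\Env(\g)^H=b(\g)+b(\h)-\dim\h.
\end{equation*}
\end{corollary}

\begin{proof}
We have $\Env(\g)^H\simeq\D(G)^{G\times H}$. We may assume that $U$
contains a maximal unipotent subgroup $U_H$ of~$H$. The group
$U\times U_H$ acts freely on the big Bruhat cell. Hence
$c+r=\dim G-\dim U-\dim U_H$.
\end{proof}

\begin{example}
For the adjoint action, the stabilizer in $U$ of a regular semisimple
element is trivial, and $r(\g)$ is the semisimple rank of~$G$. So for
semisimple $G$ the ring $\D(\g)^G$ has Krull dimension $\dim B$, and
its quotients by maximal ideals of the centre have Krull dimension
$\dim U$.
\end{example}

\section{Lie algebroids}\label{algebroids}

\subsection{}

Now let $R\ne0$ be any finitely generated commutative algebra and
$X=\Spec R$. By $x\in X$ we mean a closed point; its maximal ideal
is~$\m_x$, and $\dim_xX=\hgt\m_x$.

A \emph{Lie algebroid} over $R$ is a finitely generated projective
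$R$-module $\LL$ with a Lie bracket and an $R$-linear Lie homomorphism
$\LL\to\Der R$ such that $[\xi,f\eta]=\xi(f)\eta+f[\xi,\eta]$. Its
enveloping algebra $\Env=\Env(R,\LL)$ is generated by the ring $R$ and
the left $R$-module~$\LL$, subject to $\xi f-f\xi=\xi(f)$ and
$\xi\eta-\eta\xi=[\xi,\eta]$. By Rinehart's theorem \cite{Ri},
$\gr\Env=\Sym_R(\LL)$. The \emph{isotropy algebra} at $x$ is
\begin{equation}\label{isotropy}
\g_x=\{\xi\in\LL\mid\xi(\m_x)\subseteq\m_x\}/\m_x\LL.
\end{equation}

Our second main result is the following.

\begin{theorem}\label{alg}
For every Lie algebroid $\LL$ over $R$ one has
\begin{equation*}
\Kdim\Env(R,\LL)=\max_{x\in X}\bigl(\dim_xX+b(\g_x)\bigr).
\end{equation*}
\end{theorem}

Taking $\LL=R\otimes\g$, we obtain the formula for differential
operator rings.

\begin{corollary}
Let a finite-dimensional Lie algebra $\g$ act on $R$ by derivations,
and let $\g_x\subseteq\g$ be the stabilizer of~$\m_x$. Then
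\begin{equation*}
\Kdim R\#\Env(\g)=\max_{x\in X}\bigl(\dim_xX+b(\g_x)\bigr).
\end{equation*}
\end{corollary}

\begin{proof}[Proof of the lower bound in Theorem~\ref{alg}]
Fix $x\in X$ and put $M=\Env/\Env\m_x$. Since $\Env$ is a flat right
$R$-module, Lemma~\ref{flat} reduces us to showing
$\Kdim M\ge b(\g_x)$.

Let $\LL'$ be the numerator in~\eqref{isotropy}. It acts on $M$ by
right multiplication. For $\xi\in\LL'$ let $\tau(\xi)$ be the trace of
$\ad\xi$ on $\LL/\LL'$; this is a character of~$\LL'$. If $\xi=f\eta$
with $f\in\m_x$, then $\ad\xi$ induces the operator
$\zeta\mapsto-\zeta(f)(x)\,\eta$, whence $\tau(\xi)=-\eta(f)(x)$. As
$f\eta=\eta f-\eta(f)$, we get $\xi-\tau(\xi)\in\Env\m_x$. Therefore
right multiplication by $\xi-\tau(\xi)$ makes $M$ a right
$\Env(\g_x)$-module.

Let $\bo_x$ be a Borel subalgebra of~$\g_x$. Since
$\gr M=\Sym(\LL/\m_x\LL)$ is free over $\Sym(\bo_x)$, the module $M$
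is free over $\Env(\bo_x)$. Thus $\Kdim M\ge\Kdim\Env(\bo_x)$. The
latter equals $\dim\bo_x$, because $\bo_x$ is solvable
\cite[\S6.6]{MR}.
\end{proof}

\subsection{}

For the upper bound we want to apply Proposition~\ref{embed} to a Levi
subalgebra of~$\g_x$. This subalgebra can be lifted to $\LL$ after
completion at~$x$. However, a descending chain of left ideals may
involve infinitely many points, so completions at single points do not
suffice. We use finitely many families of them instead.

Let $R\to\Lambda$ be a homomorphism of commutative algebras, i.e., a
$\Lambda$-point of~$X$. Let $J$ be the kernel of
$R\otimes\Lambda\to\Lambda$. We regard $\LL\otimes\Lambda$ as a Lie
algebroid over $R\otimes\Lambda$ acting by $\Lambda$-linear
derivations. Its reduction modulo $J$ is $\Lambda\otimes_R\LL$, and
each element of this reduction maps $J$ to~$\Lambda$. The elements
which kill $J$ form a Lie algebra $\g_{\Lambda}$ over~$\Lambda$, as
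in~\eqref{isotropy}.

\begin{definition}
A $\Lambda$-point is \emph{adapted} if $\Lambda$ is as in
Definition~\ref{basic} and
\begin{equation}\label{adapted}
\Lambda\otimes_R\LL=
\Lambda\xi_1\oplus\dots\oplus\Lambda\xi_m\oplus\g_{\Lambda},
\qquad\g_{\Lambda}=\Lambda\otimes(\s\oplus E),
\end{equation}
where $\xi_i(t_j)=\delta_{ij}$ for some $t_1,\dots,t_m\in J$, $\s$ is
a complex semisimple subalgebra, $E$ is a finite-dimensional
$\s$-submodule, and $\Lambda\otimes E$ is a solvable ideal.
\end{definition}

If $x$ is the image of a closed point $y\in\Spec\Lambda$, then
\eqref{adapted} shows that $\g_x$ is the fibre of $\g_{\Lambda}$
at~$y$. Hence
\begin{equation}\label{borel}
b(\g_x)=b(\s)+\dim E.
\end{equation}

\begin{lemma}\label{strata}
There are finitely many adapted points $\Spec\Lambda_i\to X$ such that
every $x\in X$ is the image of a closed point of some
$\Spec\Lambda_i$.
\end{lemma}

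\begin{proof}
Let $Y\subseteq X$ be a closed irreducible subvariety and $K$ an
algebraic closure of~$\CC(Y)$. For the point $R\to K$, a decomposition
\eqref{adapted} exists by Levi's theorem, since semisimple Lie
algebras over $K$ and their modules are defined over~$\CC$. It
descends to a finitely generated subalgebra $\Lambda\subseteq K$
containing~$\CC[Y]$. After inverting one element, $\Lambda$ is as in
Definition~\ref{basic}. The image of $\Spec\Lambda$ contains a dense
open subset of~$Y$, and we finish by Noetherian induction.
\end{proof}

Fix an adapted point. Let $\hat R$ be the $J$-adic completion of
$R\otimes\Lambda$ and $\hat\LL=\hat R\otimes_R\LL$. Derivations extend
by continuity, so $\hat\LL$ is a Lie algebroid over~$\hat R$. The next
statement is a version, with parameters and singularities, of the
splitting theorem and the formal Levi decomposition for Lie
algebroids, cf.\ \cite{We}, \cite{Zu}.

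\begin{proposition}\label{normal}
Put $\h=\CC^m\oplus\s$, with $\CC^m$ central and acting trivially
on~$E$. One can embed $\h$ into $\hat\LL$ as a Lie subalgebra and $E$
as an $\h$-submodule so that $\hat\LL=\hat R\otimes(\h\oplus E)$.
Moreover, there is an $\h$-equivariant surjection
\begin{equation*}
\OO_0=\Lambda[[t_1,\dots,t_m,w_1,\dots,w_p]]\longrightarrow\hat R,
\end{equation*}
where $\CC^m$ acts on $\OO_0$ by the $\partial/\partial t_i$ and $\s$
acts by linear vector fields in the variables~$w_i$.
\end{proposition}

\begin{proof}
First we reduce to $m=0$. Suppose that $m>0$ and put $t=t_1$. Lifting
$\xi_1$ and dividing by a unit, we find $\xi\in\hat\LL$ with
$\xi(t)=1$. Then $\hat\LL=\hat R\xi\oplus\LL^t$, where
$\LL^t=\{\eta\mid\eta(t)=0\}$ is stable under $\ad\xi$.

If a $t$-adically complete module $F$ carries an operator $\nabla$
with $[\nabla,t]=1$, then $F=(\Ker\nabla)[[t]]$ by Taylor's formula:
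the series $\sum_k(-t)^k\nabla^k/k!$ projects $F$ onto $\Ker\nabla$
along~$tF$. Applying this to $(\hat R,\xi)$ and $(\LL^t,\ad\xi)$ we
get
\begin{equation*}
\hat R=R_1[[t]],\qquad
\hat\LL=\hat R\xi\oplus(\hat R\otimes_{R_1}\LL_1).
\end{equation*}
Here $R_1\simeq\hat R/t\hat R$ is the kernel of~$\xi$, and
$\LL_1\simeq\LL^t/t\LL^t$ is a Lie algebroid over $R_1$ which commutes
with $\xi$ and kills~$t$. The reduction of $\LL_1$ along
$R_1\to\Lambda$ is
$\Lambda\xi_2\oplus\dots\oplus\Lambda\xi_m\oplus\g_{\Lambda}$. So we
can repeat the argument with $(R_1,\LL_1)$.

After $m$ steps we are left with a Lie algebroid $\LL'$ over a
Noetherian $\Lambda$-algebra~$R'$, complete with respect to an
ideal~$J'$, such that
\begin{equation*}
R'/J'=\Lambda,\qquad\LL'(J')\subseteq J',\qquad
\LL'/J'\LL'=\g_{\Lambda}.
\end{equation*}

\begin{claim}\label{semisimple}
A finitely generated $\Lambda$-module $F$ with a $\Lambda$-linear
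action of $\s$ is a direct sum of finite-dimensional $\s$-modules.
\end{claim}

Indeed, let $\p$ be maximal among the associated primes of~$F$. The
submodule of elements killed by $\p$ is nonzero, $\s$-stable, and
torsion-free over~$\Lambda/\p$. It embeds into a finite-dimensional
module over $\s\otimes\kappa(\p)$, so it is killed by an ideal of
finite codimension in~$\Env(\s)$. By Noetherian induction the same is
true for~$F$, and the claim follows.

The subspaces $J'^k\LL'$ are ideals of the Lie algebra~$\LL'$, and
$J'^k\LL'/J'^{k+1}\LL'$ is Abelian for $k\ge1$. By
Claim~\ref{semisimple} and Whitehead's lemma, the second cohomology of
$\s$ with values in these quotients vanishes. Hence
$\s\to\g_{\Lambda}$ lifts step by step to a homomorphism $\s\to\LL'$.

By the claim again, all $\LL'/J'^k\LL'$ and $J'/J'^k$ are semisimple
$\s$-modules. So $E\to\g_{\Lambda}$ lifts to an $\s$-linear map
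$E\to\LL'$. As $\LL'$ is projective, Nakayama's lemma gives
$\LL'=R'\otimes(\s\oplus E)$. Similarly, choose a finite-dimensional
$\s$-submodule generating $J'/J'^2$ over~$\Lambda$, and lift it
equivariantly to~$J'$. A basis of it yields an equivariant surjection
$\Lambda[[w_1,\dots,w_p]]\to R'$.
\end{proof}

\subsection{}

Put $\hat\Env=\Env(\hat R,\hat\LL)=\hat R\otimes_R\Env$. This is a
Noetherian ring containing $\Lambda$ in its centre. To estimate its
Krull dimension we degenerate it to a smash product, and then make the
derivations inner by adjoining more differential operators. A similar
embedding was used by Quinn \cite{Qu} to study Goldie dimension.

\begin{proposition}\label{local}
$\Kdim\hat\Env\le\dim\hat R+b(\s)+\dim E$.
\end{proposition}

\begin{proof}
Filter $\hat\Env$ by giving degree $0$ to $\hat R$ and~$\h$, and
degree $1$ to~$E$. We have $[E,\hat R]\subseteq\hat R$,
$[E,E]\subseteq\hat\LL$, and $[\h,E]\subseteq E$. Hence
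Proposition~\ref{normal} and Rinehart's theorem give
\begin{equation*}
\gr\hat\Env=\bigl(\hat R\otimes\Sym(E)\bigr)\#\Env(\h).
\end{equation*}
Write $\hat R=\OO_0/I$ and $\OO=\OO_0\otimes\Sym(E)$. Then
$\gr\hat\Env$ is the quotient of $\OO\#\Env(\h)$ by the ideal
generated by~$I$. As $I$ is $\h$-stable, this is also the left ideal
generated by~$I$.

Let $S$ be a connected semisimple group with Lie algebra~$\s$. It acts
on
\begin{equation*}
\A=\D(\OO\otimes\CC[S])=\D(\OO)\otimes\D(S)
\end{equation*}
by left translations of~$S$, and $\A^S=\D(\OO)\otimes\Env(\s)$. Define
a homomorphism $\OO\#\Env(\h)\to\A^S$ which is the identity on $\OO$
by
\begin{equation*}
\xi\mapsto\xi_{\OO}\otimes1+1\otimes\xi_{\s},\qquad\xi\in\h,
\end{equation*}
where $\xi_{\OO}$ is the derivation by which $\xi$ acts on~$\OO$, and
$\xi_{\s}$ is the projection of $\xi$ to~$\s$. The induced map
$\OO\otimes\h\to\Theta\oplus(\OO\otimes\s)$ is injective with free
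cokernel. Passing to symbols, we see that $\A^S$ is a free right
module over $\OO\#\Env(\h)$. Together with Proposition~\ref{embed}
for the group $S$ this gives
\begin{equation*}
\Kdim\hat\Env\le\Kdim\gr\hat\Env\le\Kdim\A^S/\A^SI
\le\Kdim\A/(\A I+\A\un),
\end{equation*}
where $\un$ is now the nilradical of a Borel subalgebra of~$\s$.

The ring $\OO_0$ is regular, and all its maximal ideals have
height~$n(\OO_0)$. Hence $\hgt I\ge n(\OO_0)-\dim\hat R$. Since
$T^{*}S\simeq S\times\s^{*}$, the ring $\gr\A$ is flat over the
polynomial ring $\OO_0\otimes\Sym(\un)$. Therefore
\begin{equation*}
\hgt\gr(\A I+\A\un)\ge n(\OO_0)-\dim\hat R+\dim\un.
\end{equation*}
On the other hand, $n(\OO\otimes\CC[S])=n(\OO_0)+\dim E+\dim\s$. It
remains to apply Proposition~\ref{bernstein} and to note that
$\dim\s-\dim\un=b(\s)$.
\end{proof}

This bound exceeds the desired one by the number of parameters,
$\dim\Lambda$. The last step removes the excess.

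\begin{proof}[Proof of the upper bound in Theorem~\ref{alg}]
Take the adapted points $\Lambda_i$ of Lemma~\ref{strata}, with the
corresponding rings $\hat R_i$ and~$\hat\Env_i$. For a finitely
generated $\Env$-module $M$ put
\begin{equation*}
\hat M_i=\hat\Env_i\otimes_{\Env}M=\hat R_i\otimes_RM.
\end{equation*}
Since $\hat R_i$ is flat over $R\otimes\Lambda_i$, the functor
$M\mapsto\hat M_i$ is exact and $\hat M_i$ is flat over~$\Lambda_i$.
Define
\begin{equation*}
\delta(M)=\max\bigl\{\Kdim\hat M_i-\dim\Lambda_i\bigm|
\hat M_i\ne0\bigr\}.
\end{equation*}

\begin{claim}\label{positive}
If $M\ne0$, then some $\hat M_i$ is nonzero and $\delta(M)\ge0$.
\end{claim}

Choose $x\in X$ such that the localization of $M$ at $\m_x$ is
nonzero, and a closed point $y\in\Spec\Lambda_i$ over~$x$. The ring
$\hat R_i/\m_y\hat R_i$ is the completed local ring of $X$ at~$x$. By
faithful flatness, $\hat M_i\ne\m_y\hat M_i$. Now Lemma~\ref{flat}
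gives $\Kdim\hat M_i\ge\hgt\m_y=\dim\Lambda_i$, as claimed.

Consider a descending chain in~$M$ and apply our finitely many exact
functors to it. By the definition of Krull dimension, almost all
factors $M'$ of the chain either vanish or satisfy
$\delta(M')<\delta(M)$. In view of Claim~\ref{positive}, induction on
$\delta(M)$ shows that $\Kdim M\le\delta(M)$.

Finally, the maximal ideals of $\hat R_i$ correspond to the closed
points $y\in\Spec\Lambda_i$. The ideal corresponding to $y$ has height
$\dim\Lambda_i+\dim_xX$, where $x$ is the image of~$y$. So
Proposition~\ref{local} and \eqref{borel} yield
\begin{equation*}
\Kdim\Env\le\delta(\Env)\le
\max_{x\in X}\bigl(\dim_xX+b(\g_x)\bigr).\qedhere
\end{equation*}
\end{proof}

\begin{example}
Let $X=\CC^4$ be the space of binary cubics, and let $\LL$ consist of
the vector fields tangent to the discriminant hypersurface. Then
$\LL=\CC[X]\otimes\mathfrak{gl}_2$, and $\Env$ is the ring of
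logarithmic differential operators. The maximum is attained at the
origin, and $\Kdim\Env=4+3=7$. For comparison, $\Kdim\D(X)=4$, while
logarithmic operators along the four coordinate hyperplanes form a
ring of Krull dimension~$8$.
\end{example}

\begin{remark}
Our results concern the rings themselves and the quotients of
$\D(X)^G$ by maximal ideals of the centre. For other factor rings of
$\D(X)^G$, such as quantum Hamiltonian reductions, Propositions
\ref{bernstein} and~\ref{embed} still give an upper bound. It would be
interesting to know when this bound is attained.
\end{remark}

\end{document}
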